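# Planar foams and $K_1$: a proof with a lid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gepner, Im, Khovanov and Kitchloo proved that $K_1(R)$ is the cobordism group of planar 1-foams decorated by projective $R$-modules. We give a short proof, based on labelling the complementary regions by modules. A single explicit cobordism, a perforated lid placed on the foam, turns any foam into circles. A sum over triangles shows that a circle which bounds has trivial class in $K_1(R)$.

## 1. Introduction

Let $R$ be any unital ring. *Module* means finitely generated projective left $R$-module. We write $K_1(R)=GL(R)^{\mathrm{ab}}$ additively. An automorphism $f$ of a module $P$ has a class $[f]\in K_1(R)$, that of $f\oplus 1$ on a free module $P\oplus Q$. This class is invariant under conjugation by isomorphisms and additive under composition and direct sum.

Let $\mathrm{Cob}^1_1(R)$ be the cobordism group of planar $R$-decorated 1-foams, recalled in §2. Let $C(P,f)$ be a clockwise circle with fibre $P$ and monodromy $f$.

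**Theorem 1** ([GIKK, Theorems 5.3 and 5.10]). *The rule $[f]\mapsto C(P,f)$ defines an isomorphism*
$$c\colon K_1(R)\longrightarrow \mathrm{Cob}^1_1(R).$$
*Its inverse is the map $\gamma_{1,R}$ of [GIKK], given by formula (6) below.*

**Previous work.** The only earlier proof I know is the original one. For injectivity, it constructs $\gamma_{1,R}$, which has two sign corrections, and checks invariance under a list of elementary cobordisms. This relies on the fact that the list generates all cobordisms. For surjectivity, it shows that circles can be reversed and moved across edges, introduces crossings, and verifies seven Reidemeister-type moves. It then proves an Alexander braiding theorem for foams and simplifies braid closures by induction [GIKK, Propositions 5.6–5.9].

Peng [P] gives a related description of higher $K$-theory by framed stratified spaces. It uses the cobordism hypothesis with singularities and carries additional compatibility and realization conditions.

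**What is new.** The proof is new, as is formula (5) for $c^{-1}$, which has no sign corrections. The proof that $c$ is an isomorphism occupies §§3–5. It uses no generating set of cobordisms, no crossings, no braids and no induction. It also never needs to check that a quantity is independent of the choices made to compute it, apart from the path independence in Lemma 2.

Section 6 identifies $c^{-1}$ with the formula of [GIKK], so the invariance of that formula becomes a consequence. Section 7 deduces the companion theorem for non-embedded foams. No result of [GIKK] is assumed.

**Credits.** The cobordisms between circles in §3 are from [GIKK]. Our labelling is Alexander's numbering of regions [A] with values in $K_0(R)$; a group-valued version for planar networks is in [IK, §2]. Attaching a cylinder over a graph to a horizontal surface is familiar from Turaev's shadows [T]. A polyhedron of this shape also occurs in [GIKK, §6], where it is built from a map to the $Q$-construction.

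## 2. Foams

We use the definitions of [GIKK]. Embeddings are tame, and we take them to be piecewise linear.

A *1-foam* is a finite oriented trivalent graph, with circles allowed, whose edges carry local systems of modules. At each vertex two *thin* edges merge into a *thick* edge, or a thick edge splits into two thin ones. An isomorphism from the sum of the thin fibres to the thick fibre is given there.

A *2-foam* is a compact polyhedron locally modelled on a plane, on a tripod times a line (a *seam*), or on the cone over the 1-skeleton of a tetrahedron (a *cone point*). Its facets are oriented and carry local systems of modules, subject to two conditions.

* Along a seam, two thin facets induce one orientation and the thick facet induces the other. A flat isomorphism from the sum of the thin fibres to the thick fibre is given. The thin facets are not ordered.
* At a cone point, the four seam isomorphisms form the two ways of merging three modules $A,B,C$ into one, as $(A\oplus B)\oplus C$ and as $A\oplus(B\oplus C)$. The two composites agree.

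A *cobordism* of planar 1-foams is a 2-foam with boundary in $\mathbb R^2\times[0,1]$ that is a product near the top and the bottom. We write $\sim$ for "cobordant". Placing foams side by side makes the cobordism classes a commutative monoid $\mathrm{Cob}_1^1(R)$.

**Coorientations.** Call the right side of an oriented planar edge *positive*. Thus the positive side of a clockwise circle is its inside. In a cobordism, orientations of facets likewise amount to coorientations, which extend those of the boundary. The orientation condition at a seam or trivalent vertex says that a small loop around it crosses the two thin sheets with one sign and the thick sheet with the other.

**Local form.** Let $X$ be a planar 1-foam or a cobordism. Near a point of $X$, the complement has two, three or four *sectors*, and any two of them share exactly one sheet of $X$. Write $i<j$ if this sheet is cooriented from sector $i$ to sector $j$. Any three sectors surround a seam or a trivalent vertex, so $<$ has no 3-cycle and is a total order.

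Number the sectors $0,1,\dots$ in this order, and let $P_{ij}$ be the fibre between $i$ and $j$. The structure maps are then
$$\mu_{ijk}\colon P_{ij}\oplus P_{jk}\xrightarrow{\ \cong\ } P_{ik}\qquad(i<j<k),$$
and the condition at a cone point is
$$\mu_{013}(1\oplus\mu_{123})=\mu_{023}(\mu_{012}\oplus 1).\tag{1}$$

## 3. Circles

A disc gives $C(P,1)\sim\varnothing$. A pair of pants gives $C(P,f)\sqcup C(P,g)\sim C(P,fg)$.

A tripod times a circle merges concentric circles $C(P,f)$ and $C(Q,1)$, nested in either order, into $C(P\oplus Q,f\oplus1)$. So we may create $C(Q,1)$ inside $C(P,f)$, merge the two, and split them in the other order:
$$C(P,f)\ \sim\ C(P\oplus Q,f\oplus 1)\ \sim\ \bigl(C(P,f)\text{ surrounded by }C(Q,1)\bigr).\tag{2}$$
This takes place in a small neighbourhood of the disc bounded by $C(P,f)$.

Hence $f\mapsto C(R^n,f)$ is a homomorphism from $GL(R)$ to the commutative monoid $\mathrm{Cob}^1_1(R)$. It factors through a homomorphism $c$ on $K_1(R)$. By (2), $c[f]$ is the class of $C(P,f)$ for every module $P$ and every automorphism $f$ of $P$.

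## 4. Labels and gauges

Let $X$ be a planar 1-foam or a cobordism. A *region* is a component of its complement. For an edge or facet $s$, let $P_s$ be its fibre, and let $s^-$ and $s^+$ be the regions on its negative and positive sides.

**Lemma 2.** *The regions $r$ can be labelled by modules $Q_r$ so that $Q_{s^-}\oplus P_s\cong Q_{s^+}$ for every $s$.*

*Proof.* Let $a(r)\in K_0(R)$ be the signed sum of the fibres crossed by a generic path from a fixed base point to $r$. This sum vanishes on a small loop around a seam or trivalent vertex, and the ambient space is simply connected. So $a(r)$ does not depend on the path.

There are finitely many regions, so we can write $a(r)=[M_r]-[R^n]$ with a common $n$. Then $M_{s^-}\oplus P_s$ and $M_{s^+}$ have the same class in $K_0(R)$, so they are stably isomorphic. Take $Q_r=R^m\oplus M_r$ with $m$ large. ∎

Fix such labels. Each sector inherits the label of its region. A *gauge* at a point of $X$ is a family of isomorphisms $\phi_{ij}\colon Q_i\oplus P_{ij}\to Q_j$, one for each pair of sectors $i<j$, such that
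$$\phi_{ik}(1\oplus\mu_{ijk})=\phi_{jk}(\phi_{ij}\oplus1)\qquad(i<j<k).\tag{3}$$

Gauges exist at every point. Indeed, by (1) the maps $\mu$ consistently identify $P_{ij}$ with $P_{i,i+1}\oplus\dots\oplus P_{j-1,j}$, so we can choose the $\phi_{i,i+1}$ arbitrarily and compose them.

The key observation is that **(3) is the cone point condition (1), with one extra sector placed before all the others.**

## 5. The map $c$ is bijective

### Surjectivity

Let $U$ be a planar 1-foam, labelled by Lemma 2. Choose a *strong cut* $B$, that is, a finite set of non-vertex points meeting every edge and every circle. The components of $U\setminus B$ are intervals and tripods. Choose a gauge at the centre of each component, and spread it over the component by parallel transport.

At each $b\in B$ this gives two isomorphisms $Q_{b^-}\oplus P_b\to Q_{b^+}$. Call them $\phi_b$ just before $b$ and $\phi'_b$ just after $b$. Define the *jump*
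$$j_b=\phi_b'\,\phi_b^{-1}\in\operatorname{Aut}(Q_{b^+}).$$

Take a large disc containing $U$ in its interior. Next to each $b$, on the positive side, remove a small open disc disjoint from $U$. Call the resulting surface $S$ the *lid*, and put
$$W=\bigl(U\times[0,\tfrac12]\bigr)\ \cup\ \bigl(S\times\{\tfrac12\}\bigr)\ \cup\ \bigl(\partial S\times[\tfrac12,1]\bigr).$$
Here is a vertical section near $b$.

```
 1                              |      |
                  *             | hole |
1/2   ----- Q- ---+--- Q+ ------+      +----- Q+ -----
                  |
           b-     | P     b+
 0                b
```

Coorient the lid downwards. Give its part over a region $r$ the constant fibre $Q_r$, with one modification. Cut along a short arc from each $b$ to its hole, and reglue so that crossing the arc in the direction of $U$ applies $j_b$. Extend the local systems vertically over the rest of $W$. We check that $W$ is a cobordism.

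* *Seams.* The vertical seams carry the maps $\mu$ of $U$. Along $U\times\{\frac12\}$, the sector $*$ above the lid comes first in the order. So the structure map must be an isomorphism $Q_{s^-}\oplus P_s\to Q_{s^+}$, and we use the gauge. It is flat across $b$ because $\phi_b'=j_b\phi_b$.
* *Cone points.* There is one over each vertex of $U$, with sectors $*<0<1<2$. Condition (1) there is exactly (3).

The top of $W$ is $\partial S$, cooriented away from $S$. It consists of the small clockwise circles $C(Q_{b^+},j_b)$ and one large anticlockwise circle. The large circle has trivial monodromy, and its fibre is the label $Q_\infty$ of the unbounded region.

By (2), surround each small circle by a copy of $C(Q_\infty,1)$. These copies and the large circle bound a slightly smaller copy of $S$ with constant fibre $Q_\infty$. Capping them off with this surface leaves only the small circles. Hence
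$$[U]=c\Bigl(\sum_{b\in B}[j_b]\Bigr),\tag{4}$$
and $c$ is surjective. In particular, $\mathrm{Cob}^1_1(R)$ is a group.

### Injectivity

Suppose that $F$ is a cobordism from $C(P,f)$ to the empty foam. Label its regions by Lemma 2. Triangulate $F$ with the seams in the 1-skeleton, and choose a gauge $\phi^v$ at every vertex $v$ of the triangulation.

Identify the fibres over each triangle $t$ with a single module $P_t$ by parallel transport. Each corner $v$ of $t$ supplies an isomorphism $\phi^v_t\colon Q_{t^-}\oplus P_t\to Q_{t^+}$. For a side $vw$ of $t$, put
$$d_t(v,w)=\bigl[\phi_t^w(\phi_t^v)^{-1}\bigr]=-d_t(w,v)\in K_1(R).$$
If $u,v,w$ are the corners of $t$ in the order given by its orientation, then
$$d_t(u,v)+d_t(v,w)+d_t(w,u)=0.$$
Add these equations over all triangles, and collect the terms belonging to each edge $vw$.

* *An interior edge not on a seam* lies in two triangles. They have the same $d_t(v,w)$ and induce opposite orientations on the edge, so their terms cancel.
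* *A seam edge* lies in thin triangles $01$, $12$ and a thick triangle $02$. Write $\phi=\phi^v$ and $\psi=\phi^w$. By (3) and the flatness of $\mu$,
$$\psi_{02}\phi_{02}^{-1}=\psi_{12}\,\bigl(\psi_{01}\phi_{01}^{-1}\oplus1\bigr)\,\phi_{12}^{-1}.$$
Hence $d_{02}(v,w)=d_{01}(v,w)+d_{12}(v,w)$. The thick triangle induces the orientation opposite to that of the thin ones, so the three terms cancel.
* *The boundary edges* form the circle. Around it, the product of the automorphisms $\phi_t^w(\phi_t^v)^{-1}$ telescopes to $\phi(1\oplus f)\phi^{-1}$, where $\phi$ is the gauge at the starting vertex. So these terms add up to $\pm[f]$.

Therefore $[f]=0$, and $c$ is an isomorphism. ∎

By (4), for every choice of labels, cut and gauges,
$$c^{-1}[U]=\sum_{b\in B}[j_b].\tag{5}$$

## 6. The original formula for the inverse

It remains to compare (5) with the expression in [GIKK]. Let $\tau(P)\in K_1(R)$ be the class of the transposition of $P\oplus P$. It is additive in $P$, and $2\tau(P)=0$.

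A *circuit* $\Gamma$ is a finite directed graph with a module on each edge (*wire*). Each vertex (*node*) carries an isomorphism from the sum of its incoming modules to the sum of its outgoing modules. Together these form an automorphism $f_\Gamma$ of the sum $P_\Gamma$ of all the modules. Put
$$D(\Gamma)=[f_\Gamma]+\tau(P_\Gamma).$$
A 1-foam $U$ with a strong cut $B$ is a circuit, with a node at the centre of each component of $U\setminus B$ and a wire through each point of $B$. In this case write $f_B$ and $P_B$ for $f_\Gamma$ and $P_\Gamma$.

Draw $U$ in general position for the height function, with the three edges at each vertex all heading up or all heading down. The definition in [GIKK, §5.1] is
$$\gamma_{1,R}(U)=[f_B]+\tau(P_B)+\tau'(U).\tag{6}$$
Here $\tau'(U)$ is the sum of $\tau(P_m)$ over the local extrema $m$ traversed in one fixed horizontal direction, which we take to be leftwards. The other direction gives the same sum, because the maxima and the minima have the same total class in $K_0(R)$.

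**Lemma 3.** *The quantity $D$ obeys the following rules.*

(a) *Inserting an automorphism $\alpha$ at the end of a wire adds $[\alpha]$. Exchanging the heads of two wires carrying $P$ adds $\tau(P)$.*

(b) *Contracting wires from a node $v$ to a different node $w$, by composing the two isomorphisms along them, does not change $D$.*

(c) *A closed loop on $P$ with one identity node contributes $\tau(P)$.*

*Proof.* Rules (a) and (c) follow from the definition. For (b), write $P_\Gamma=M\oplus E$, where $E$ is the sum over the contracted wires. The contracted circuit has automorphism $gh$, where $h\colon M\to N$ applies the node $v$ and $g\colon N\to M$ applies all the other nodes. The module $N$ has a summand $E$, and
$$f_\Gamma=(g\oplus1_E)\,\sigma\,(h\oplus1_E),$$
where $\sigma$ exchanges the two copies of $E$ in $N\oplus E$. Thus $[f_\Gamma]=[gh]+\tau(E)$, while $\tau(P_\Gamma)=\tau(M)+\tau(E)$. ∎

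**Proposition 4.** $\gamma_{1,R}(U)=\sum_b[j_b]$.

*Proof.* Form a circuit from a generic horizontal line and the part of $U$ below it. Direct the line to the right, close it up through an identity node at infinity, and let its segments carry the labels $Q_r$. Where an edge of $U$ meets the line, put a node. It carries the gauge $\phi$ if the edge heads up, and $\phi^{-1}$ if the edge heads down.

Move the line from below $U$ to above $U$. The total change in $D$ is $[f_B]+\tau(P_B)$. We compute it one event at a time.

Passing a point $b\in B$ adds $[j_b]$ by (a), whichever way the edge heads. Passing the centre of an interval or tripod changes nothing: by flatness and (3), the nearby nodes contract to the same node before and after.

Passing an extremum with fibre $P$ creates or removes two adjacent nodes. Let $Q_-$ and $Q_+$ be the labels on the two sides of the edge. There are four cases.

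| Extremum | Nodes, left to right | Simplification | Change |
|---|---|---|---|
| rightward minimum | $\phi^{-1},\phi$ | contract to $1_{Q_+}$ | $0$ |
| rightward maximum | $\phi,\phi^{-1}$ | contract to $1_{Q_-}\oplus1_P$ | $0$ |
| leftward minimum | $\phi,\phi^{-1}$ | contract to $1_{Q_-}\oplus 1_P$, with $P$ a closed loop | $\tau(P)$ |
| leftward maximum | $\phi^{-1},\phi$ | exchange the heads of the two $P$-wires, then contract to $1_{Q_+}$ | $\tau(P)$ |

Hence $[f_B]+\tau(P_B)=\sum_b[j_b]+\tau'(U)$. Since $2\tau'(U)=0$, the claim follows. ∎

With (5), this shows that $\gamma_{1,R}=c^{-1}$ and completes the proof of Theorem 1.

## 7. Foams without an embedding

Let $\mathrm{Cob}_1(R)$ be the cobordism group in which neither the foams nor the cobordisms are embedded.

**Corollary 5** ([GIKK, Theorem 5.13]). *The map $c$, followed by forgetting the embedding, induces an isomorphism $K_1(R)/\tau(K_0(R))\cong\mathrm{Cob}_1(R)$.*

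*Proof.* Draw a 1-foam $U$ in the plane with crossings. For each crossing, take two small half-discs at the top of $U\times[0,1]$, one on each strand. Identify them, preserving orientation, and give the result the sum of the two fibres. This cobordism replaces each crossing by a merge followed by a split, so its top is planar. Theorem 1 now gives surjectivity.

Next take the tripod with fibres $P$, $P$, $P\oplus P$, and the symmetry that exchanges its thin legs. The mapping torus is a cobordism between a circle representing $c(\tau(P))$ and a circle with trivial monodromy. So $\tau(K_0(R))$ lies in the kernel.

Finally, suppose that $C(P,f)$ bounds a 2-foam, and work modulo $\tau(K_0(R))$. Cone off the boundary and triangulate. The link of each vertex is a circuit, with a node for each incident edge and a wire for each incident triangle. Let $\Gamma$ be the disjoint union of these links. The link of the apex has $D\equiv\pm[f]$. Every other link contracts to an identity loop, by flatness and the cone point condition. Thus $D(\Gamma)\equiv\pm[f]$.

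On the other hand, each edge of the triangulation gives two nodes of $\Gamma$, and they carry mutually inverse isomorphisms. Each triangle gives three wires carrying the same module. Permute the heads within each such triple so that every node is joined only to its inverse partner. By Lemma 3(a), this preserves $D$ modulo $\tau(K_0(R))$. Each resulting pair of nodes contracts to identity loops, so $D(\Gamma)\equiv0$. Hence $[f]\in\tau(K_0(R))$. ∎
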